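\documentstyle[preprint,aps]{revtex}
\begin{document}
\title{Minimal SU(5) Is Not Resuscitated by Higgs Couplings:\\
A Two-Loop Bound for Any Number of Generations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
We ask whether two-loop effects can unify the gauge couplings of the
non-supersymmetric Standard Model when only complete SU(5) multiplets are
added to it. We prove a necessary condition, valid for all gauge couplings
up to $\alpha_i=1/3$. It holds for any number of chiral or vector-like
generations, at any masses, with any Yukawa and quartic couplings, and it
extends to 15- and 24-plets. With extra generations and one Higgs doublet,
unification below the Planck scale requires the one-loop Yukawa anomalous
dimension of the doublet to average {\em at least} 0.78 over the desert. The
top quark gives 0.017. A sharper form of the bound shows that the
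fourth-generation fixed point proposed by Hung does not unify the couplings
either, even if its two-loop values are taken literally.
\end{abstract}
\pacs{11.10.Hi, 12.10.Dm, 12.10.Kt}

\narrowtext

The discovery of a Higgs boson at 125 GeV, with no other new particle in
sight, has strengthened the possibility that the Standard Model (SM), perhaps
with some additional matter, remains valid up to very high energies. One would
then like to know whether such a theory can be embedded in SU(5) \cite{GUT}
without the help of supersymmetry.

At one loop the answer is familiar: the three gauge couplings miss each other,
and complete SU(5) multiplets do not change this. At two loops the matter is
less clear, because the new multiplets can bring large couplings with them.
Hung \cite{hung1} proposed that a fourth generation drives the Yukawa and
quartic couplings to ultraviolet fixed points, and reported that the gauge
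couplings then meet at $2.65\times10^{15}$ GeV. In a second paper he reported
near-unification with perturbative Yukawa couplings \cite{hung2}. Pirogov and
Zenin \cite{pirogov} remarked, from numerical examples, that a fourth
generation shrinks the triangle formed by the couplings, but that any
unification would lie outside the perturbative region.

A perturbative chiral fourth generation with one Higgs doublet has since been
excluded \cite{eberhardt}. This does not dispose of the mechanism. Vector-like
generations can also have large Yukawa couplings, and a sufficient number of
generations makes the unified coupling $\alpha_G$ large as well \cite{maiani}.
Derm\'{\i}\v{s}ek \cite{dermisek} found that three degenerate vector-like
generations with $\alpha_G=0.3$ reproduce the measured couplings to within
6\%, and he obtained exact agreement by splitting their masses. His analysis
treats one to four such generations and neglects their Yukawa couplings. Later
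surveys and models likewise rely on split multiplets \cite{split}. To our
knowledge the general question has remained open: Is there {\em some} choice
of the number of generations, of their masses and of their Yukawa couplings
for which the two-loop running unifies by itself? The answer matters for proton
decay, since the lifetime of $10^{34\pm1}$ years predicted in
Refs.~\cite{hung1,hung2} rests on such a choice. In this note we show that no
perturbative choice exists, and that the fixed point of Ref.~\cite{hung1} does
not provide one either.

It is useful to recall how the corresponding problem is solved with
supersymmetry. There the two-loop terms integrate to logarithms of gauge
couplings and of wave function factors. This gives closed formulas for the
effect of complete multiplets and of their Yukawa couplings \cite{ross}, and
the latter can indeed remove the small mismatch of the minimal model
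\cite{donkin}. Without supersymmetry we have no such formula. We shall use an
inequality in its place.

Let us fix the notation. We write $t=\ln(\mu/m_t)$, $x_i=1/\alpha_i$ and
$a_i=\alpha_i/4\pi$, with $\alpha_1$ in the SU(5) normalization. The failure of
unification is measured, as in the usual one-loop test \cite{giveon}, by
\begin{equation}
\Delta=\sum_i n_ix_i,\qquad n=(-r,\,1+r,\,-1),\qquad r=\frac{115}{218}.
\label{delta}
\end{equation}
This combination is constant at one loop and vanishes when the couplings meet.
The Yukawa interactions are $-\frac12 y^a_{jk}\psi_j\psi_k\phi_a+{\rm h.c.}$,
with Weyl fermions $\psi_j$ and real scalars $\phi_a$. Their contribution to
the one-loop anomalous dimension of $\phi_a$ is
$\gamma_a={\rm Tr}(y^ay^{a\dagger})/16\pi^2$. The four real components of a
Higgs doublet share a common value, which for ordinary generations is
\begin{equation}
\gamma_H=\frac{3y_u^2+3y_d^2+y_e^2+y_\nu^2}{16\pi^2},
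\label{gammaH}
\end{equation}
each $y^2$ being summed over flavors. If there are several Higgs doublets,
$\gamma_H$ denotes the sum over them. We call $\gamma_S$ the sum of $\gamma_a$
over all the other real scalars present at the scale $\mu$.

We add to the SM any number of fermion multiplets 1, 5, 10, 15, 24 and of scalar
multiplets 1, 5, 15, 24, or their conjugates. Each enters the running at its own
mass, which is arbitrary, and chiral generations enter at $m_t$. For the moment
the members of a given multiplet are degenerate. We assume that
\begin{equation}
\alpha_i\leq 1/3
\label{ceiling}
\end{equation}
between $m_t$ and $\mu$. Nothing is assumed about the Yukawa and quartic
couplings, or about the equations they obey. Our result is the following. Let
\begin{equation}
S(\mu)=\int_0^t(c_H\gamma_H+c_S\gamma_S)\,dt',
\label{S}
\end{equation}
where $(c_H,c_S)=(0.46,0.40)$, or $(0.73,0.60)$ if there are fermions in the 15
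or the 24. Then {\em every solution of the two-loop gauge equations which starts
from the measured couplings satisfies}
\begin{equation}
\Delta(\mu)\geq\frac{14-S(\mu)}{2\pi}\qquad\mbox{as long as}\quad S(\mu)<14.
\label{main}
\end{equation}
In particular, unification at $M_G$ requires $S(M_G)\geq14$. The number 14 does
not depend on the number of multiplets, on their masses, or on $M_G$.

The two-loop equations of a general gauge theory \cite{twoloop} take the form
\begin{mathletters}
\label{rge}
\begin{eqnarray}
-2\pi\frac{dx_i}{dt}&=&B_i-Y_i,\\
B_i&=&b_i+\sum_jb_{ij}a_j+\sum_Rk_R\Big(1+\sum_jm^R_{ij}a_j\Big),\\
Y_i&=&\frac{1}{16\pi^2d_i}\sum_a{\rm Tr}(C_i\,y^ay^{a\dagger}).
\label{Y}
\end{eqnarray}
\end{mathletters}
Here $d=(1,3,8)$, and $C_i$ is the quadratic Casimir operator, with $C_1$ equal
to $3/5$ times the squared hypercharge. The couplings are continuous across the
thresholds. The SM coefficients are $b=(41/10,-19/6,-7)$ and
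\begin{equation}
b_{ij}=\left(\begin{array}{ccc}
199/50&27/10&44/5\\ 9/10&35/6&12\\ 11/10&9/2&-26\end{array}\right).
\end{equation}
The sum over $R$ runs over the extra multiplets lighter than $\mu$. If $T(R)$ is
the Dynkin index, $k_R/T(R)$ is $2/3$ for a Weyl fermion, $1/3$ for a complex
scalar and $1/6$ for a real one. With $A=(0,2,3)$,
\begin{equation}
m_{ij}=\left\{\begin{array}{ll}
5A_i\delta_{ij}+3q_{ij}&\mbox{(fermions)},\\
2A_i\delta_{ij}+12q_{ij}&\mbox{(scalars)},\end{array}\right.
\qquad
q_{ij}=\sum_{\psi\in R}\frac{T_i(\psi)C_j(\psi)}{T(R)},
\label{m}
\end{equation}
where $T_i(\psi)=C_i(\psi)\dim\psi/d_i$ for each SM multiplet $\psi$ in $R$.
The decompositions are $\bar5=D(\bar3,1,\frac13)+L(1,2,-\frac12)$,
$10=Q(3,2,\frac16)+U(\bar3,1,-\frac23)+E(1,1,1)$,
$15=Q+(1,3,1)+(6,1,-\frac23)$ and
$24=(8,1,0)+(1,3,0)+(1,1,0)+X(3,2,-\frac56)+\bar X$. They give
\begin{eqnarray}
q^{5}=\left(\begin{array}{ccc}
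7/60&9/20&8/15\\ 3/20&3/4&0\\ 1/15&0&4/3\end{array}\right),&\quad&
q^{10}=\left(\begin{array}{ccc}
23/60&1/20&4/5\\ 1/60&3/4&4/3\\ 1/10&1/2&4/3\end{array}\right),\nonumber\\
q^{15}=\left(\begin{array}{ccc}
181/420&21/20&164/105\\ 7/20&41/28&4/7\\ 41/210&3/14&58/21\end{array}\right),
&\quad&
q^{24}=\left(\begin{array}{ccc}
5/12&3/4&4/3\\ 1/4&5/4&4/5\\ 1/6&3/10&7/3\end{array}\right).
\label{q}
\end{eqnarray}
In all cases $m_{ij}\geq0$, $m_{22}\geq49/4$ and $m_{33}\geq19$.

It is customary to integrate the two-loop terms along the one-loop solution,
which produces logarithms of the couplings \cite{langacker}. The coefficients of
those logarithms depend on the spectrum, and the approximation deteriorates as
the couplings grow. We use instead one fixed combination for all spectra,
\begin{equation}
F=\Delta-\frac{K}{4\pi},\qquad
K=5\ln x_1+18\ln(x_2+1)-14\ln(x_3+3/2),
\label{F}
\end{equation}
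and we make no approximation in Eqs.~(\ref{rge}). Differentiation gives
\begin{equation}
2\pi\frac{dF}{dt}=\sum_i\eta_i(B_i-Y_i),
\label{dF}
\end{equation}
\begin{equation}
\eta_1=r+\frac{5}{4\pi x_1},\quad
\eta_2=-(1+r)+\frac{18}{4\pi(x_2+1)},\quad
\eta_3=1-\frac{14}{4\pi(x_3+3/2)}.
\label{eta}
\end{equation}
The main step is to show that $\sum_i\eta_iB_i\geq0$ whenever $\Delta\geq0$.
This sum is linear in the matter content, so we write
$4\pi\sum_i\eta_iB_i=W_0+\sum_Rk_RW_R$. We shall treat in turn the SM alone
(case I) and the extra multiplets (case II).

Two simple facts will be used in both cases. Let $p=115/333$ and $\bar p=1-p$.
The condition $\Delta\geq0$ reads $x_2\geq px_1+\bar px_3$, and the convexity of
$1/x$ then implies
\begin{equation}
\alpha_2\leq p\alpha_1+\bar p\alpha_3,\qquad
\frac{1}{x_2+1}\leq p\alpha_1+\frac{\bar p\,\alpha_3}{1+\alpha_3}.
\label{jensen}
\end{equation}
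Secondly, Eq.~(\ref{ceiling}) implies
\begin{equation}
14\,\alpha_3a_j\leq\frac{14}{12\pi}\,\alpha_j<0.372\,\alpha_j.
\label{cross}
\end{equation}

We begin with case I, where $B_i=b_i+\sum_jb_{ij}a_j$. Since $\sum_in_ib_i=0$,
\begin{equation}
W_0=\frac{5B_1}{x_1}+\frac{18B_2}{x_2+1}-\frac{14B_3}{x_3+3/2}
-\sum_{ij}n_ib_{ij}\alpha_j,
\end{equation}
with $\sum_in_ib_{ij}=(-397.8,\,651,\,8652)/218$. We drop the positive two-loop
terms of $B_1$ and $B_2$, and apply Eq.~(\ref{cross}) to the terms $b_{31}$ and
$b_{32}$ of $B_3$. This leaves
\begin{equation}
W_0\geq21.9\,\alpha_1-4.67\,\alpha_2-\frac{57}{x_2+1}
+\alpha_3\left[\frac{98+28.9\,\alpha_3}{1+3\alpha_3/2}-39.7\right].
\end{equation}
Eliminating $\alpha_2$ by Eq.~(\ref{jensen}), we obtain
\begin{eqnarray}
W_0&\geq&0.6\,\alpha_1+\alpha_3\left[\frac{98+28.9\,\alpha_3}{1+3\alpha_3/2}
-42.8-\frac{37.4}{1+\alpha_3}\right]\nonumber\\
&=&0.6\,\alpha_1+\alpha_3\,
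\frac{17.8-36.2\,\alpha_3-35.3\,\alpha_3^2}{(1+\alpha_3)(1+3\alpha_3/2)}.
\end{eqnarray}
The numerator decreases with $\alpha_3$ and still exceeds 1.8 at $\alpha_3=1/3$.
Hence $W_0>0$.

Next comes case II. Since $\sum_in_i=0$, each extra multiplet contributes
\begin{equation}
W_R=5\,\frac{1+\sum_jm_{1j}a_j}{x_1}+18\,\frac{1+\sum_jm_{2j}a_j}{x_2+1}
-14\,\frac{1+\sum_jm_{3j}a_j}{x_3+3/2}-\sum_jf_j\alpha_j,
\end{equation}
where $f_j=\sum_in_im_{ij}$. The first term is at least $5\alpha_1$. Because
$m_{22}\geq49/4$, the second is at least
$18\alpha_2(1+0.974\alpha_2)/(1+\alpha_2)\geq17.88\,\alpha_2$. For the third we
put $\hat m_j=m_{3j}-6\pi\delta_{j3}$, which is non-negative, and note that
\begin{equation}
\frac{1+\sum_jm_{3j}a_j}{x_3+3/2}
=\alpha_3\left(1+\frac{\sum_j\hat m_ja_j}{1+6\pi a_3}\right)
\leq\alpha_3+\alpha_3\sum_j\hat m_ja_j.
\end{equation}
(The shifts 1 and $3/2$ in Eq.~(\ref{F}) were chosen to absorb the large
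coefficients $m_{22}$ and $m_{33}$ in this way.) With Eq.~(\ref{cross}),
\begin{equation}
W_R\geq\sum_jw_j\alpha_j,\qquad
w_j=(5,\,17.88,\,-14)_j-f_j-0.372\,\hat m_j.
\label{w}
\end{equation}
The values of $f_j$ and $w_j$ are listed in Table 1. In two rows all the $w_j$
are positive. In the other five only $w_2$ is negative, and Eq.~(\ref{jensen})
gives $W_R\geq(w_1+pw_2)\alpha_1+(w_3+\bar pw_2)\alpha_3$. Both coefficients are
positive in each of these rows. Thus $W_R>0$ for every multiplet separately,
which is why their number and their masses never enter the bound.

Only the Yukawa terms can therefore lower $F$. They satisfy $Y_i\geq0$, and
Eq.~(\ref{ceiling}) gives $\eta_1\leq0.6602$, $\eta_2\leq-1.1694$ and
$\eta_3\leq1$. By Eq.~(\ref{Y}),
\begin{equation}
\sum_i\eta_iY_i\leq\frac{1}{16\pi^2}\sum_a{\rm Tr}(h\,y^ay^{a\dagger}),
\qquad h=0.6602\,C_1-0.3898\,C_2+\frac{C_3}{8}.
\label{h}
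\end{equation}
Rounded upwards, $h$ equals 0.397, 0.343, 0.211, $-0.114$ and $-0.193$ on $E$,
$U$, $D$, $Q$ and $L$, and it vanishes on singlets. It equals 0.593, 0.375 and
0.150 on the sextet, the octet and $X$, and it is negative on the weak triplets.
Since $y^ay^{a\dagger}$ is non-negative, any real scalar contributes at most
$\gamma_a\max h$. This gives the values of $c_S$.

A Higgs doublet couples the fermions in pairs $\psi\chi$. A pair which accounts
for a part $\gamma$ of $\gamma_H$ contributes $2\gamma[h(\psi)+h(\chi)]$ to
Eq.~(\ref{h}). Up to conjugation, the pairs allowed by gauge invariance are
$QU$, $QD$, $LE$, $L$ with a singlet or a weak triplet, and $XD$. The largest
coefficient is 0.722, for $XD$, and the next is 0.458, for $QU$. This gives the
values of $c_H$, for arbitrary flavor mixing. We have shown that
\begin{equation}
2\pi\frac{dF}{dt}\geq-(c_H\gamma_H+c_S\gamma_S)\qquad
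\mbox{whenever}\quad\Delta\geq0.
\label{mono}
\end{equation}

It remains to compare the two ends of the desert. At $m_t=173.34$ GeV the
measured couplings \cite{buttazzo} are $x=(58.73,\,29.95,\,9.23)$. They give
$\Delta=5.54$, $K=48.92$ and $F=1.64$. We shall only use $F(m_t)>1.5$, which
allows for a shift of 0.002 in $\alpha_3(m_Z)$. At any scale where
$\Delta\geq0$ and $x_1\geq\bar x$, we have $x_2+1\geq\bar p(x_3+s)$ with
$s=(p\bar x+1)/\bar p$. Therefore
\begin{equation}
K\geq5\ln\bar x+18\ln\bar p+18\ln(x_3+s)-14\ln(x_3+3/2),
\label{Kmin}
\end{equation}
and the right-hand side is smallest at $x_3=(14s-27)/4$. For $\bar x=3$ one finds
$s=3.110$, $x_3=4.135$ and $K>9.30$. As long as $\Delta$ has not become negative,
Eq.~(\ref{mono}) then yields
\begin{equation}
2\pi\Delta=2\pi F+K/2>3\pi+4.65-S>14-S.
\end{equation}
At a first zero of $\Delta$ we would have $S>14$. Since $S$ never decreases, there
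is no such zero while $S<14$. This proves Eq.~(\ref{main}).

Let us see what this means for extra generations with a single Higgs doublet and
no other light scalar. Unification requires
\begin{equation}
\int_0^{t_G}\gamma_H\,dt>30.4,\qquad t_G=\ln(M_G/m_t).
\label{need}
\end{equation}
Below the Planck mass $t_G<38.8$, so $\gamma_H$ must average more than 0.78
(more than 0.49 if fermions in the 15 or 24 are allowed). The one-loop correction
would then be comparable to the canonical dimension of the Higgs field. If
instead $\gamma_H\leq0.1$, Eq.~(\ref{main}) gives $\Delta>1.9$ at every scale up
to $10^{16}$ GeV.

One might hope that a Landau pole just above $M_G$ would supply the integral
(\ref{need}). The top quark rules this out. Suppose that it does not mix with the
new fermions, and neglect $y_b$. Its one-loop equation is
\begin{equation}
\frac{d\ln y_t}{dt}=\gamma_H+\frac{3y_t^2}{32\pi^2}
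-\frac{17}{20}a_1-\frac94a_2-8a_3\geq\gamma_H-0.295.
\end{equation}
As in the supersymmetric analyses \cite{ross,donkin}, this turns the integral
into a logarithm. Eq.~(\ref{need}) would require
$\ln[y_t(M_G)/y_t(m_t)]>18.9$, an increase of $y_t$ by more than $10^8$.

We come now to the fixed point of Ref.~\cite{hung1}. It lies at
$g_t^2\approx28$, $g_q^2\approx56$ and $g_l^2\approx55$, where $g_q$ and $g_l$
belong to the degenerate quark and lepton doublets of the fourth generation. Thus
$\gamma_H\approx3.36$, which is large enough to escape Eq.~(\ref{need}). The gauge
couplings of that model are weak, however, and the bound can be sharpened.
Suppose that $\gamma_H\leq3.6$ throughout, and that the couplings meet as
reported, with $1/\alpha_G\geq37$ and $M_G\leq2.65\times10^{15}$ GeV, so that
$t_G<30.4$. With four generations $B_2$ and $B_3$ are negative in the whole range
(\ref{ceiling}), while $B_1-Y_1\geq163/30-3\gamma_H/2>0$. Hence $x_1\geq37$,
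$x_2\geq29$ and $x_3\geq9$ at all scales below $M_G$. Then $\eta_1\leq0.5383$ and
$\eta_2\leq-1.4797$, and repeating the step after Eq.~(\ref{h}) gives $c_H=0.232$.
Eq.~(\ref{Kmin}) with $\bar x=37$ gives $K>31.8$. The inputs of
Ref.~\cite{hung1} give $F(m_t)=1.65$. Unification would therefore require
\begin{equation}
0.232\int_0^{t_G}\gamma_H\,dt>2\pi\times1.64+15.9>26.2,
\end{equation}
whereas the left-hand side is less than $0.232\times3.6\times30.4<25.4$. The
reported unification would be impossible even if the Yukawa couplings sat at
their fixed point all the way down to $m_t$.

The actual effect of the fixed point is much smaller still. For ordinary
generations Eq.~(\ref{Y}) gives
\begin{equation}
2\pi\left.\frac{d\Delta}{dt}\right|_{\rm Yukawa}=\sum_in_iY_i
=-\frac{66(y_u^2-y_\nu^2)+3(y_e^2-y_d^2)}{109\times16\pi^2}.
\label{cancel}
\end{equation}
Since $g_q^2\approx g_l^2$, the quarks and leptons of the fourth generation
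cancel almost exactly. The right-hand side is $-0.11$. Running at the fixed point
from $10^{10}$ GeV to $M_G$ thus removes only 0.22 from an initial $\Delta$ of
5.6. We note that Eq.~(1f) of Refs.~\cite{hung1,hung2} contains $-3g_q^2$ where
Eq.~(\ref{Y}), in agreement with Ref.~\cite{pirogov}, gives $-6g_q^2$. The printed
coefficient spoils the cancellation, but it would only raise 0.22 to 1.8.

The perturbative example of Ref.~\cite{hung2} conflicts with Eq.~(\ref{mono}) as
well. Its Yukawa couplings grow to $\gamma_H=0.25$, so $F$ can fall by at most
0.6. The gauge couplings quoted there correspond to $F=1.3$ at $m_t$ and $F=-1.1$
at $M_G$.

Finally, the assumption of degenerate multiplets is easily removed for the 5 and
the 10. Let $M$ be the mass of the heaviest member of a multiplet, or $M_G$ if
that is lower. Between its own mass and $M$, a lighter member adds
$\sum_i\eta_i\,\delta B_i$ to Eq.~(\ref{dF}). For a fermion with one-loop
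coefficients $\delta b_i$, one has
$\delta B_i=\delta b_i(1+5A_ia_i+3\sum_jC_ja_j)$. For a scalar, 5 and 3 are
replaced by 2 and 12. Now $\eta_1\geq r$, $\eta_2\geq-(1+r)$ and
$\eta_3\geq0.752$, so that
\begin{equation}
-\sum_i\eta_i\,\delta B_i\leq(1+r)\,\delta B_2-r\,\delta b_1-0.752\,\delta b_3.
\end{equation}
This is never positive for a weak singlet. For a Dirac $Q$, a Dirac $L$ and an
extra Higgs doublet $H'$, the $\delta b_i$ are $(\frac2{15},2,\frac43)$,
$(\frac25,\frac23,0)$ and $(\frac1{10},\frac16,0)$. With $a_j\leq1/12\pi$, the
right-hand side is below 3.4, 1.2 and 0.31 respectively. The rest of the argument
is unchanged, and the necessary condition for unification becomes
\begin{equation}
S(M_G)+3.4\sum_Q\ln\frac{M}{M_Q}+1.2\sum_L\ln\frac{M}{M_L}
+0.31\sum_{H'}\ln\frac{M}{M_{H'}}\geq14.
\label{general}
\end{equation}
The spectra of Ref.~\cite{dermisek} with light quark doublets meet this condition
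through the second term. A single extra Higgs doublet is not enough: for
$M_G\leq10^{16}$ GeV it contributes less than 9.9.

The limits of the argument should be kept in mind. It concerns the two-loop gauge
equations, on which the proposals discussed above are based. It does not control
higher loops, which matter when $\gamma_H$ or $a_i\sum_Rk_R$ approaches unity.
Scalars in the 10, and representations larger than the 24, are not covered. The
condition (\ref{general}) is necessary but not sufficient, and we have not
constructed a model in which Yukawa couplings produce unification. The case of
many light scalars, with a large total $\gamma_S$, remains open.

Within these limits we have established that: 1) two-loop gauge effects cannot
unify the SM with any number of complete generations, at any masses, for couplings
up to $\alpha_i=1/3$; 2) perturbative Yukawa couplings of the Higgs doublet cannot
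do so either, whatever the Higgs mass; 3) the fourth-generation fixed point does
not give the reported unification, so the associated proton lifetime does not
follow. A perturbative SU(5) theory with this matter content needs split
multiplets, further light scalars with Yukawa couplings, or corrections at $M_G$
large enough to make up the mismatch in Eq.~(\ref{main}).

\begin{references}
\bibitem{GUT} H. Georgi and S. L. Glashow, Phys. Rev. Lett. {\bf 32}, 438 (1974).
\bibitem{hung1} P. Q. Hung, ``Minimal SU(5) Resuscitated by Higgs Coupling Fixed
Points'', hep-ph/9710297.
\bibitem{hung2} P. Q. Hung, Phys. Rev. Lett. {\bf 80}, 3000 (1998). Equation
numbers and couplings are quoted from hep-ph/9712338.
\bibitem{pirogov} Yu. F. Pirogov and O. V. Zenin, Eur. Phys. J. C {\bf 10}, 629
(1999), hep-ph/9808396, footnote 5 and Appendix A1.
\bibitem{eberhardt} O. Eberhardt {\it et al.}, Phys. Rev. Lett. {\bf 109}, 241802
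(2012).
\bibitem{maiani} L. Maiani, G. Parisi and R. Petronzio, Nucl. Phys. {\bf B136},
115 (1978).
\bibitem{dermisek} R. Derm\'{\i}\v{s}ek, Phys. Lett. B {\bf 713}, 469 (2012),
arXiv:1204.6533; Phys. Rev. D {\bf 87}, 055008 (2013), arXiv:1212.3035.
\bibitem{split} K. Kowalska and D. Kumar, JHEP {\bf 12}, 094 (2019); S. Antusch,
K. Hinze and S. Saad, arXiv:2308.08585; A. Chitose, K. Hirooka, M. Ibe and
S. Shirai, arXiv:2604.08237.
\bibitem{ross} D. Ghilencea, M. Lanzagorta and G. G. Ross, hep-ph/9707401;
G. Amelino-Camelia, D. Ghilencea and G. G. Ross, hep-ph/9804437.
\bibitem{donkin} I. Donkin and A. Hebecker, JHEP {\bf 09}, 044 (2010),
arXiv:1007.3990.
\bibitem{giveon} A. Giveon, L. J. Hall and U. Sarid, Phys. Lett. B {\bf 271}, 138
(1991).
\bibitem{twoloop} D. R. T. Jones, Phys. Rev. D {\bf 25}, 581 (1982);
M. E. Machacek and M. T. Vaughn, Nucl. Phys. {\bf B222}, 83 (1983); {\bf B236},
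221 (1984).
\bibitem{langacker} See e.g. P. Langacker and N. Polonsky, Phys. Rev. D {\bf 47},
4028 (1993).
\bibitem{buttazzo} D. Buttazzo {\it et al.}, JHEP {\bf 12}, 089 (2013). We use the
$\overline{\rm MS}$ values $g_Y=0.3583$, $g_2=0.6478$ and $g_3=1.1666$.
\end{references}

\begin{table}
\caption{The coefficients of Eq.~(\protect\ref{w}), obtained from
Eqs.~(\protect\ref{m}) and (\protect\ref{q}). The $w_j$ are rounded downwards.
Conjugate representations have the same coefficients, and singlets have
$k_R=0$.}
\begin{tabular}{lrrrrrr}
Multiplet & $f_1$ & $f_2$ & $f_3$ & $w_1$ & $w_2$ & $w_3$\\
\tableline
fermion 5  & $0.303$  & $18.000$ & $-19.844$ & $4.62$ & $-0.12$ & $5.78$\\
fermion 10 & $-0.830$ & $17.133$ & $-14.156$ & $5.71$ & $0.18$  & $0.09$\\
fermion 15 & $0.336$  & $19.681$ & $-23.139$ & $4.44$ & $-2.05$ & $7.48$\\
fermion 24 & $-0.014$ & $18.917$ & $-20.444$ & $4.82$ & $-1.38$ & $5.27$\\
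scalar 5   & $1.211$  & $17.009$ & $-25.376$ & $3.49$ & $0.87$  & $10.20$\\
scalar 15  & $1.345$  & $23.733$ & $-38.556$ & $2.78$ & $-6.81$ & $17.00$\\
scalar 24  & $-0.055$ & $20.675$ & $-27.776$ & $4.31$ & $-4.14$ & $8.13$
\end{tabular}
\end{table}
\end{document}
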